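\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumz}{\sum_{0<\gamma\le T}}
\numberwithin{equation}{section}

\begin{document}

\title[Imaginary parts of zeta zeros modulo one]
{A short proof of the Ford--Zaharescu theorem on imaginary parts of
zeros of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Ford and
Zaharescu on the distribution of $\alpha\gamma$ modulo one, where
$\gamma$ is the ordinate of a zero of $\zeta(s)$, for their full class
of test functions. Neither Selberg's density theorem nor Fujii's
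discrepancy bound is used, and the latter follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\rho=\beta+i\gamma$ denote the nontrivial zeros of $\zeta(s)$,
repeated according to multiplicity, and let
$N(T)\sim\frac{T}{2\pi}\log T$ be the number of them with
$0<\gamma\le T$. Fix $\alpha>0$. The study of the points $\alpha\gamma$
in $\T=\R/\Z$ rests on Landau's asymptotic formula \cite{L} for
$\sum x^\rho$. Rademacher \cite{R} deduced from it and the Riemann
Hypothesis (RH) that these points are uniformly distributed. Hlawka
\cite{Hl} gave a proof without RH, and Fujii \cite{F1,F2} showed that
the discrepancy up to height $T$ is $O(\log\log T/\log T)$.

Ford and Zaharescu \cite{FZ} found the second main term in this
distribution. They introduced the signed measure $\mu_{\alpha,T}$ for which
\[
\int_\T h\,d\mu_{\alpha,T}
=\frac1T\sumz h(\alpha\gamma)-\frac{N(T)}{T}\int_\T h ,
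\]
and determined its limit as $T\to\infty$. To describe the limit, put
$x_j=e^{2\pi j\alpha}$, extend the von Mangoldt function $\Lambda$ by
zero to non-integers, and set
\begin{equation}\label{g}
g_\alpha(y)=2\sum_{j\ge1}\ell_j\cos 2\pi jy,
\qquad \ell_j=-\frac{\Lambda(x_j)}{2\pi\sqrt{x_j}} .
\end{equation}
If $\alpha=\frac{a\log p}{2\pi q}$ with $p$ prime and $(a,q)=1$, then
only multiples of $q$ contribute, and
\[
g_\alpha(y)=-\frac{\log p}{\pi}\sum_{k\ge1}p^{-ak/2}\cos 2\pi kqy .
\]
For all other $\alpha$ the function vanishes identically. So \eqref{g}
is the density that appears in \cite{FZ}.

The proof in \cite{FZ} imports four results: a refinement of Gonek's
uniform version \cite{G} of Landau's formula, Selberg's density theorem
(\cite{T}, Theorem 9.19C), Jackson's approximation theorem, and Fujii's
discrepancy bound. The last of these controls the error made in
replacing $h$ by a trigonometric polynomial. The extensions to other
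$L$-functions and to higher dimensions in \cite{FSZ,FMZ,BLTZ} also go
through density estimates of Selberg's type, and we know of no other
proof for the full class of test functions in \cite{FZ}.

We use none of the four. We smooth $h$ once, at the scale
$\delta\asymp\log\log T/\log T$, with a kernel that depends on the real
part of the zero. The smoothed sum is then exactly a combination of
Landau's sums. The cost of smoothing is governed by a single number, the
greatest count of points $\alpha\gamma$ in an arc of length $\delta$.
Applied to a tent function, the resulting inequality bounds that number
by a fraction of itself plus an acceptable term. This takes the place of
the discrepancy bound. Moreover, the argument tolerates any power of
$\log T$ in the density estimate, so the two facts about zeros that it
needs are crude enough to be proved here in a few lines each.

\section{Statement of results}

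For $f\in L_1(\T)$ write
\[
\omega(f;\delta)=\sup_{|u|\le\delta}\int_\T|f(t+u)-f(t)|\,dt .
\]
Implied constants depend at most on $\alpha$. The following is Theorem 1
of \cite{FZ}.

\begin{thm}[Ford and Zaharescu]\label{thm1}
Let $\alpha>0$. If $h:\T\to\C$ is absolutely continuous and
$\omega(h';\delta)=o(1/\log(1/\delta))$ as $\delta\to0^+$, then
\begin{equation}\label{conv}
\lim_{T\to\infty}\int_\T h\,d\mu_{\alpha,T}=\int_\T hg_\alpha .
\end{equation}
\end{thm}

We prove it in a form that is uniform in $h$. Put
\begin{equation}\label{delta}
E(h)=\int_\T h\,d\mu_{\alpha,T}-\int_\T hg_\alpha,
\qquad \delta=\frac{24\log\log T}{\log T}.
\end{equation}

\begin{thm}\label{thm2}
There is a function $\eps(T)\to0$, depending only on $\alpha$, such that
for all large $T$ and all absolutely continuous $h:\T\to\C$,
\[
E(h)\ll\omega(h';\delta)\log\log T+\eps(T)\|h\|_\infty .
\]
\end{thm}

Since $\log(1/\delta)\sim\log\log T$, Theorem \ref{thm1} is an immediate
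consequence.

\begin{cor}[Fujii]\label{cor3}
For large $T$ and every arc $I\subset\T$, the number of zeros with
$0<\gamma\le T$ and $\alpha\gamma\in I$ is $|I|N(T)+O(T\log\log T)$.
\end{cor}

\begin{proof}
Take $h(y)=\max(0,1-\operatorname{dist}(y,I)/\delta)$. This majorizes the
indicator function of $I$, and it has $\int_\T h\le|I|+\delta$ and
$\omega(h';\delta)\le2\int_\T|h'|\le4$. Theorem \ref{thm2} gives the upper
bound. The complementary arc gives the lower bound.
\end{proof}

Several ingredients of our proof are borrowed. Pairing $\rho$ with
$1-\bar\rho$, separating the zeros at a distance of order $\delta$ from
the critical line, and passing to the limit one frequency at a time are
all in \cite{FZ}. Band-limited kernels with a factor $\cosh$, as in
\eqref{k} below, were used to handle zeros off the line by Maples and
Rodgers (\cite{MR}, \S5). Estimating a convolution by second differences
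is the usual way to prove theorems of Jackson's type. Our two lemmas are
weak forms of classical results. The first is essentially Landau's, and
the second is proved by the mollifier method of Bohr, Landau and Carlson
(\cite{T}, Chapter IX). What appears to be new is the inequality
\eqref{key} and its use to bound the quantity $B$ that occurs in it.

\section{Proof of Theorem \ref{thm2}}

We assume only the following textbook facts. The nontrivial zeros satisfy
$0<\beta<1$ and $|\gamma|>2$, and they are permuted by
$\beta+i\gamma\mapsto1-\beta+i\gamma$. Write
\[
P_\rho(t)=\frac{2-\beta}{(2-\beta)^2+(t-\gamma)^2}.
\]
The partial fraction expansion of $\zeta'/\zeta$ at $s=2+it$
(\cite{D}, \S12) and Stirling's formula give, for $t\ge0$,
\begin{equation}\label{had}
\sum_\rho P_\rho(t)=\frac12\log\frac{t+2}{2\pi}
-\sum_{n\ge2}\frac{\Lambda(n)}{n^2}\cos(t\log n)
+O\Big(\frac1{t+2}\Big).
\end{equation}
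In particular, $N(t+1)-N(t)\ll\log(t+2)$. For $s=\sigma+it$ with
$\frac12\le\sigma\le\frac32$ and $1\le t\le2T$, and for any complex
numbers $a_n$,
\begin{equation}\label{mv}
\zeta(s)=\sum_{n\le T}n^{-s}+O\Big(\frac{T^{1-\sigma}}{t}\Big),
\qquad
\int_0^{2T}\Big|\sum_{n\le T}a_nn^{-it}\Big|^2dt\ll T\sum_{n\le T}|a_n|^2
\end{equation}
(\cite{T}, Theorem 4.11, and \cite{IK}, Theorem 9.1). Lastly, the divisor
function satisfies $\sum_{n\le T}d(n)^2/n\ll\log^4T$. Throughout, $T$ is
large.

\begin{lem}\label{lem1}
The quantity $\frac1T\sumz x^\rho$ is $O(\log x)$ uniformly for
$x_1\le x\le T^{1/4}$. For fixed $x\ge x_1$ it tends to
$-\Lambda(x)/2\pi$ as $T\to\infty$.
\end{lem}

\begin{proof}
Multiply \eqref{had} by $x^{it}$ and integrate over $[0,T]$. We have
$\int_\R P_\rho(t)x^{it}dt=\pi x^{\rho-2}$. Also $P_\rho$ is monotone on
each side of $\gamma$, so by partial integration the integral of
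$P_\rho(t)x^{it}$ over an interval $I$ on one side of $\gamma$ is
$O(\sup_IP_\rho)$. Apply this to $(-\infty,0]$ and $[T,\infty)$ if
$0<\gamma\le T$, and to $[0,T]$ otherwise. The left side of \eqref{had}
therefore yields
\[
\pi\sumz x^{\rho-2}+O\Big(\sum_\rho\big(P_\rho(0)+P_\rho(T)\big)\Big)
=\pi\sumz x^{\rho-2}+O(\log T).
\]
On the right side, the first and last terms contribute $O(\log T)$. In
the middle term write $2x^{it}\cos(t\log n)=(xn)^{it}+(x/n)^{it}$, and let
$m$ be an integer nearest to $x$. Since $|\log(x/n)|\gg1/x$ for $n\ne m$,
every exponential other than $(x/m)^{it}$ has integral $O(x)$. Hence
\[
\frac1T\sumz x^\rho
=-\frac{\Lambda(m)}{2\pi}\,\frac{x^2}{m^2}\cdot\frac1T\int_0^T(x/m)^{it}dt
+O\Big(\frac{x^3\log T}{T}\Big),
\]
and both assertions follow.
\end{proof}

\begin{lem}\label{lem2}
We have $\sumz T^{|\beta-1/2|/2}\ll T\log^5T$.
\end{lem}

\begin{proof}
Let $Z(s)=\sum_{n\le\sqrt T}n^{-s}$ and
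$M(s)=\sum_{n\le\sqrt T}\mu(n)n^{-s}$, where $\mu$ is the M\"obius
function. The coefficients of $ZM-1$ are supported on $\sqrt T<n\le T$
and bounded by $d(n)$. Fix $\sigma=\frac12+\theta$ with $0\le\theta\le1$,
and write $\|F\|^2=\frac1T\int_1^{2T}|F(\sigma+it)|^2dt$. By \eqref{mv},
\[
\|ZM-1\|^2\ll T^{-\theta}\log^4T,\quad
\|\zeta-Z\|^2\ll T^{-\theta}\log T,\quad
\|M\|^2\ll\log T .
\]
Put $f(s)=T^{(s-1/2)/2}(\zeta(s)M(s)-1)$. From
$\zeta M-1=(ZM-1)+(\zeta-Z)M$ and the Cauchy--Schwarz inequality,
\[
\int_1^{2T}|f(\sigma+it)|\,dt\ll T\log^2T
\qquad(\tfrac12\le\sigma\le\tfrac32).
\]
Let $r=1/\log T$. If $\beta\ge\frac12+r$ and $0<\gamma\le T$, then
$T^{(\beta-1/2)/2}=|f(\rho)|$ is at most the average of $|f|$ over the
disc $|s-\rho|\le r$. These discs lie in the rectangle
$\frac12\le\sigma\le\frac32$, $1\le t\le2T$, and cover each point
$O(\log T)$ times. Such zeros thus contribute
$\ll r^{-2}\log T\cdot T\log^2T=T\log^5T$. By symmetry, so do the zeros
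with $\beta\le\frac12-r$. The remaining zeros contribute $O(N(T))$.
\end{proof}

We turn to Theorem \ref{thm2}. Let $\delta$ be as in \eqref{delta}, with
$T$ so large that
\begin{equation}\label{large}
e^{4\pi\alpha/\delta}\le T^{1/4}.
\end{equation}
For each zero write $b=\beta-\frac12$. Let $BT$ be the greatest number of
zeros with $0<\gamma\le T$ for which $\alpha\gamma$ lies in one closed arc
of length $\delta$. We shall show that there are $C\ge1$ and
$\eps(T)\to0$, depending only on $\alpha$, such that every absolutely
continuous $h$ satisfies
\begin{equation}\label{key}
|E(h)|\le CB\,\omega(h';\delta)+\eps(T)\|h\|_\infty .
\end{equation}

Write $e(y)=e^{2\pi iy}$. Fix an even $C^\infty$ function $\phi$,
supported in $[-1,1]$, with $\phi(0)=1$, and define
\begin{equation}\label{k}
k_b(u)=\int_\R\phi(\delta\xi)\cosh(2\pi\alpha b\xi)\,e(u\xi)\,d\xi,
\qquad h_b(y)=\int_\R h(y+u)k_b(u)\,du .
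\end{equation}
The kernel $k_b$ is even and has integral $1$. The function
$\phi(\eta)\cosh(2\pi\alpha b\eta/\delta)$ and its fourth derivative are
$O(e^{4\pi\alpha|b|/\delta})$. Substituting $\eta=\delta\xi$ and
integrating by parts four times, we get
\begin{equation}\label{decay}
k_b(u)\ll e^{4\pi\alpha|b|/\delta}\frac{\delta^3}{(\delta+|u|)^4}.
\end{equation}

We first evaluate the sum of $h_b(\alpha\gamma)$. If
$c_j=\int_\T h(y)e(-jy)\,dy$, then by Fourier inversion
\[
h_b(y)=\sum_{j\in\Z}c_j\phi(\delta j)\cosh(2\pi\alpha bj)\,e(jy).
\]
By the symmetry $b\mapsto-b$ of the zeros, for $j\ge1$ we have
\[
S_j:=\frac1T\sumz\cosh(2\pi\alpha bj)\,e(j\alpha\gamma)
=\frac1T\sumz x_j^{\rho-1/2},
\]
and the sum for $-j$ is $\overline{S_j}$. Also
$\int_\T hg_\alpha=\sum_{j\ge1}(c_j+c_{-j})\ell_j$ by \eqref{g}. Therefore
\begin{equation}\label{smooth}
\Big|\frac1T\sumz h_b(\alpha\gamma)-\frac{N(T)}Tc_0-\int_\T hg_\alpha\Big|
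\le2\|h\|_\infty\sum_{j\ge1}|\phi(\delta j)S_j-\ell_j| .
\end{equation}
By \eqref{large}, $\phi(\delta j)=0$ unless $x_j\le T^{1/4}$. So Lemma
\ref{lem1} shows that the $j$th term on the right is
$O(je^{-\pi\alpha j})$, and that it tends to $0$ for fixed $j$. By
dominated convergence the series tends to $0$ as $T\to\infty$.

Next we replace $h_b(\alpha\gamma)$ by $h(\alpha\gamma)$. If $|b|>\delta$,
then \eqref{decay}, \eqref{large} and \eqref{delta} give
\[
h_b(y)-h(y)\ll\|h\|_\infty T^{|b|/4}
\le\|h\|_\infty T^{|b|/2-\delta/4}
=\|h\|_\infty\frac{T^{|b|/2}}{\log^6T}.
\]
Hence, by Lemma \ref{lem2},
\begin{equation}\label{far}
\frac1T\sum_{\substack{0<\gamma\le T\\|b|>\delta}}
|h_b(\alpha\gamma)-h(\alpha\gamma)|\ll\frac{\|h\|_\infty}{\log T}.
\end{equation}
For the other zeros we use the identity
$h_b(y)-h(y)=\int_0^\infty\Delta(y,u)k_b(u)\,du$, where
\[
\Delta(y,u)=h(y+u)-2h(y)+h(y-u)=\int_y^{y+u}\big(h'(v)-h'(v-u)\big)\,dv .
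\]
Let $n=\lceil u/\delta\rceil$. Cutting each interval
$[\alpha\gamma,\alpha\gamma+u]$ into $n$ equal pieces shows that these
intervals, reduced modulo one, cover no point of $\T$ more than $nBT$
times. Since $\omega(h';u)\le n\,\omega(h';\delta)$ by the triangle
inequality,
\[
\frac1T\sumz|\Delta(\alpha\gamma,u)|\le nB\,\omega(h';u)
\le\Big(1+\frac u\delta\Big)^2B\,\omega(h';\delta).
\]
The exponential in \eqref{decay} is bounded when $|b|\le\delta$, and so
\begin{equation}\label{near}
\frac1T\sum_{\substack{0<\gamma\le T\\|b|\le\delta}}
|h_b(\alpha\gamma)-h(\alpha\gamma)|
\ll B\,\omega(h';\delta)\int_0^\infty\frac{\delta\,du}{(\delta+u)^2}
=B\,\omega(h';\delta).
\end{equation}
Together, \eqref{smooth}, \eqref{far} and \eqref{near} prove \eqref{key}.

It remains to bound $B$. Choose an arc of length $\delta$ containing $BT$
of the points $\alpha\gamma$, and let $y_0$ be its midpoint. Put
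$\lambda=16C$, suppose that $\lambda\delta<\frac12$, and take
\[
h(y)=\max\Big(0,\,1-\frac{\operatorname{dist}(y,y_0)}{\lambda\delta}\Big).
\]
Then $h\ge\frac12$ on the arc and $\int_\T h=\lambda\delta$. Moreover $h'$
has total variation $4/(\lambda\delta)$, so
$\omega(h';\delta)\le4/\lambda=1/(4C)$. Now \eqref{key} gives
\[
\frac B2\le\frac1T\sumz h(\alpha\gamma)
\le\lambda\delta\frac{N(T)}T+\frac B4+O(1).
\]
Thus $B\ll\delta\log T\ll\log\log T$. Inserting this in \eqref{key}
proves Theorem \ref{thm2}, and with it Theorem \ref{thm1}. \qed

\begin{rem}
On RH the sum \eqref{far} is empty, so Lemma \ref{lem2} is not needed and
we may take $\delta=16\pi\alpha/\log T$ in place of \eqref{delta}. The same
proof then gives $B\ll1$. As $\omega(h';\delta)\to0$ whenever
$h'\in L_1(\T)$, we recover the result of \cite{FZ} that RH implies
\eqref{conv} for every absolutely continuous $h$.
\end{rem}

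\end{document}
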